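\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\DS}{DS}

\begin{document}

\title{Geodesic and Bochner Coordinates for Pressure Metrics\\ at the Fuchsian Locus}
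\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai proved that the Hitchin parametrization gives geodesic coordinates for the pressure metric at Fuchsian points of the $\PSL(3,\R)$ Hitchin component. We extend this to a normal form of infinite order. For every split simple group we determine the length functionals for which either statement holds. In particular, Dai's conjecture for $\PSL(n,\R)$ fails at every Fuchsian point for all $n\ge4$, even after a holomorphic change of coordinates.

The main step is an exact residue formula for the complexified pressure metric along the space of opers. Reparametrization functions of opers lie in a Hardy algebra on which the pressure is constant. Their equilibrium states can then be read off from a differential equation on the Poincar\'e disk.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

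Ahlfors \cite{Ah} showed that the first derivatives of the Weil--Petersson metric vanish at the center of Bers coordinates. The pressure metric of Bridgeman, Canary, Labourie and Sambarino \cite{BCLS} extends the Weil--Petersson metric to the Hitchin component of representations of a closed surface group into $\PSL(n,\R)$. Teichm\"uller space lies in this component as the Fuchsian locus.

Labourie and Wentworth \cite{LW} computed the pressure metric at a Fuchsian point. Dai \cite{Dai} then proved an analogue of Ahlfors' theorem for $n=3$: the Hitchin parametrization gives geodesic coordinates there. She conjectured the same for all $n\geq4$, and expected a similar result for the simple root metric of \cite{BCLS2}. Blayac, Hamenst\"adt, Marty and Monti \cite{BHMM} asked whether the Fuchsian locus is totally geodesic for $n\ge4$. We show that Dai's theorem is the lowest order case of a normal form valid to all orders, and we find its exact range of validity.

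Let $S$ be a closed oriented surface of genus at least $2$. Let $G$ be a split real simple Lie group of adjoint type, with complexified Lie algebra $\fg$ and Cartan subspace $\fa$. Under a principal $\mathfrak{sl}_2$ we have $\fg=\bigoplus V_i$ with $\dim V_i=2d_i-1$. The $d_i$ are the \emph{degrees} of $G$, and $d_1=2$. Let $\sigma$ be a Fuchsian point and $X$ the corresponding Riemann surface. Hitchin \cite{Hi} parametrizes the Hitchin component by
\[
Q=\bigoplus_i H^0(X,K^{d_i}),
\]
with $\sigma$ at the origin.

Let $\varphi\in\fa^*$ be positive on the Jordan projections of Fuchsian representations. It defines a length function, and hence a pressure form $g$ near the Fuchsian locus. Call a degree $d$ \emph{active} if $\varphi$ is nonzero on $\fa\cap\bigoplus_{d_i=d}V_i$. The degree $2$ is always active. The form $g$ is positive definite at $\sigma$ exactly when the degrees are distinct and all active; see Sambarino \cite{Sa} and formula \eqref{g0} below. This is the case for the metrics of \cite{BCLS} and \cite{BCLS2}.

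Expand $g$ at $\sigma$ in complex linear coordinates $\xi$ on $Q$. A monomial has \emph{bidegree} $(k,l)$ if it has $k$ factors among the $\xi_i,d\xi_i$ and $l$ factors among their conjugates. The coordinates are \emph{geodesic} if no term with $k+l=3$ occurs. By analogy with the normal form of K\"ahler metrics in \cite{Bo}, we call them \emph{Bochner coordinates} if every term with $k+l\ge3$ has both $k\ge2$ and $l\ge2$.

\begin{thm}\label{main}
For all $S$, $G$ and $\varphi$ as above, the following are equivalent.
\begin{enumerate}
\item[(a)] The Hitchin parametrization gives geodesic coordinates at every Fuchsian point.
\item[(b)] It gives Bochner coordinates at every Fuchsian point.
\item[(c)] At most one even degree and at most one odd degree are active.
\end{enumerate}
Suppose moreover that $g$ is positive definite at Fuchsian points. Then these conditions hold exactly for $G=\PSL(2,\R)$ and $G=\PSL(3,\R)$. For any other $G$ and any Fuchsian point $\sigma$, no biholomorphic change of coordinates of $(Q,0)$ gives geodesic coordinates at $\sigma$. In that case the second fundamental form of the Fuchsian locus at $\sigma$ is nonzero and has trace zero.
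\end{thm}

So for $n=3$ every pressure form has the infinite order normal form. For $n\ge4$ Dai's conjecture is false, whichever invariant polynomials are used as coordinates on the Hitchin section.

Theorem \ref{main} comes from a formula for all terms of bidegree $(k,0)$ and $(k,1)$. Extend $g$ holomorphically to a neighborhood of $0$ in $Q\times\overline Q$, where the Hitchin component is the diagonal $\{(q,\bar q)\}$. The points $(q,0)$ correspond to opers. For constant vector fields $p,r\in Q$ and $\bar w\in\overline Q$, the Christoffel symbol is
\begin{equation}\label{chr}
C(p,r;\bar w)=\tfrac12\big(\partial_pg(r,\bar w)+\partial_rg(p,\bar w)-\partial_{\bar w}g(p,r)\big).
\end{equation}
The parallel transport of the oper $q$ between nearby points $x,y$ of the disk defines a function $\Lambda(x,y)$ and a $\fg$-valued function $H(x,y)$; see Section \ref{s5}. We write $\Lambda_p,\Lambda_{pr}$ for derivatives with respect to $q$. For $\Psi$ invariant and holomorphic near the diagonal, let $\bR_q\Psi\in Q$ be the Drinfeld--Sokolov normal form (Section \ref{s6}) of the one-form
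\begin{equation}\label{res}
\Res(\Psi)=\Big(\Res_{y=x}\frac{\Psi(x,y)H(x,y)\,dy}{(x-y)^2}\Big)dx .
\end{equation}
Finally, $(\cdot,\cdot)$ is the Petersson product \eqref{pet}.

\begin{thm}\label{residue}
For all $G$ and $\varphi$, at every point $(q,0)$ near the origin we have $g(p,r)=0$ and
\begin{align}
g(p,\bar w)&=\big(\bR_q(\Lambda_p\,e^{-\Lambda}),\,w\big),\label{f1}\\
C(p,r;\bar w)&=\big(\bR_q\big((\Lambda_{pr}-\tfrac12\Lambda_p\Lambda_r)\,e^{-\Lambda}\big),\,w\big).\label{f2}
\end{align}
Both expressions are polynomials in $q$, and $g$ has no term of bidegree $(k,1)$ with $2k>\max d_i$.
\end{thm}

Since $g$ is real, this determines all of its first derivatives at $\sigma$. Proposition \ref{explicit} evaluates the connection along the Fuchsian locus in terms of Rankin--Cohen brackets. Example \ref{four} gives corrected geodesic coordinates for $n=4$.

The proof has the following ingredients.
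\begin{itemize}
\item Hitchin's equation can be complexified, and its solution is explicit at the points $(q,0)$. The resulting link with opers is known; see \cite{ES}, and also \cite{DFK,LW}.
\item Up to a constant, the reparametrization function of an oper lies in an algebra of functions having only positive Fourier modes. We compute pressure and equilibrium states on this algebra. The idea that such potentials do not move a spectrum goes back to Gasymov \cite{Ga} and Guillemin--Uribe \cite{GU}. Algebras of invariant distributions with one-sided Fourier series appear in \cite{BLP}.
\item The gauge-theoretic variation formula of \cite{LW} turns the metric into an integral over the unit tangent bundle. Stokes' theorem reduces this integral to a residue.
\item A count of weights gives the vanishing statements, and the positivity of an explicit kernel gives the converse.
\end{itemize}

\paragraph{Structure of the article.} Section \ref{s2} fixes notation, and Section \ref{s3} treats Hardy potentials. Section \ref{s4} constructs the complexified connections and their reparametrization functions. Section \ref{s5} computes these functions for opers. Theorem \ref{residue} is proved in Section \ref{s6} and Theorem \ref{main} in Section \ref{s7}.

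\section{Background and notation}\label{s2}

\subsection{The principal subalgebra}

Identify the principal subalgebra with $\mathfrak{sl}(2,\C)$ and put
\[
f=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad e=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad h_0=[e,f],\qquad A=\tfrac12(e+f).
\]
Then $\PSL(2,\C)$ is a subgroup of the complex adjoint group $G_\C$. As a M\"obius map, $\exp(zf)$ is translation by $z$. Let $k_\zeta$ be the map $z\mapsto\zeta z$.

Let $\langle\cdot,\cdot\rangle$ be the Killing form. Let $Z\mapsto -Z^*$ be the conjugation of a compact real form, chosen so that $e^*=f$. Choose mutually orthogonal highest weight vectors $e_i\in V_i$ with $e_1=e$, and put $E_i(z)=\Ad(\exp zf)e_i$. For $u\in\PSL(2,\C)$,
\begin{equation}\label{cov}
\Ad(u)E_i(z)=u'(z)^{1-d_i}E_i(u(z)).
\end{equation}

We take $\fa=\{Z=Z^*:[Z,A]=0\}$, with $-A$ in the positive chamber. Scaling $\varphi$ does not change $g$, so we assume $\varphi(-A)=1$. Let $H_0\in\fa$ be dual to $\varphi$. For $x\ne y$ choose $u\in\PSL(2,\C)$ with $u(1)=x$ and $u(-1)=y$, and set $H_0(x,y)=\Ad(u)H_0$. Let $\mathfrak n_x$, $\mathfrak h_{xy}$, $\mathfrak n_y$ be the sums of the positive, zero and negative eigenspaces of $\ad(\Ad(u)A)$. None of these depends on the choice of $u$.

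By \eqref{cov} and transitivity on triples of points,
\begin{equation}\label{phi}
\langle H_0(x,y),E_i(t)\rangle=-\varphi_i\Big(\frac{(x-t)(t-y)}{x-y}\Big)^{d_i-1},\qquad \varphi_i:=-2^{d_i-1}\langle H_0,e_i\rangle .
\end{equation}
We have $\varphi_1=2$. A degree $d$ is active exactly when $\varphi_i\neq0$ for some $i$ with $d_i=d$. Rescaling the $e_i$ changes the Hitchin coordinates by a complex linear map, so we may assume that all $\varphi_i$ are real.

\subsection{Thermodynamic formalism and the pressure form}

Write $X=\Gamma\backslash\D$, $L=\mathrm{PSU}(1,1)$ and $UX=\Gamma\backslash L$. The geodesic flow is $\Phi_t(u)=ue^{tA}$, its generator is $\cX$, and $m$ is the Liouville probability measure. A function $\psi$ on $UX$ has Fourier modes $\psi^{[k]}$, which satisfy $\psi^{[k]}(uk_\zeta)=\zeta^k\psi^{[k]}(u)$ for $|\zeta|=1$. A $k$-differential $p$ lifts to the function $\hat p(u)=p(u(0))u'(0)^k$. For $p,w\in Q$ we put
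\begin{equation}\label{pet}
\hat p=\sum_i\hat p_ie_i,\qquad (p,w)=\int_{UX}\langle\hat p,\hat w^*\rangle\,dm .
\end{equation}

Let $\cC$ be the closure of $C^\infty(UX,\C)$ in the $\frac12$-H\"older norm. It is a Banach algebra on which right translation by $L$ is strongly continuous, and $\|\psi\circ\Phi_t\|\le \mathrm{const}\cdot e^{|t|/2}\|\psi\|$.

The pressure $\bP$ is real analytic on real H\"older functions and depends only on their periods. It satisfies $\bP(0)=1$ and $\bP(\psi+c)=\bP(\psi)+c$. Its first derivative is the equilibrium state and its second derivative is the covariance \cite{PP,BCLS}. Thus $\bP$ extends holomorphically to a convex neighborhood of the constants in $\cC$. By analytic continuation, all derivatives of the extension annihilate functions with zero periods.

Let $\ell$ be an analytic family of \emph{reparametrization functions}, that is, of functions whose periods are the $\varphi$-lengths. The entropy $h$ is defined by $\bP(-h\ell)=0$. With $F=-h\ell$, the pressure form is
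\begin{equation}\label{metric}
g=\frac{d^2\bP_F(dF,dF)}{-d\bP_F(F)} .
\end{equation}

\begin{rem}\label{flip}
Reversing all geodesics preserves pressure, and it composes $\varphi$ with the opposition involution. That involution sends $H_0$ to $-H_0(-1,1)$. By \eqref{phi}, the form $g$ is therefore unchanged when each $\varphi_i$ is replaced by $(-1)^{d_i}\varphi_i$.
\end{rem}

\subsection{Higgs bundles}

The Maurer--Cartan form of $L$ is $u^{-1}du=\alpha f+\bar\alpha e+\chi h_0$. Accordingly the flat connection on $\Gamma\backslash(\D\times\fg)$ splits as $d=\partial+\bar\partial+\Theta+\Theta^*$. Here $\partial+\bar\partial$ is unitary, and $\Theta=\alpha f$ in the moving frame $u$. For $q\in Q$ put
\[
\theta(q)=\sum_i q_i(z)E_i(z)\,dz .
\]
In the moving frame this form is $\hat q\,\alpha$. The Hitchin section consists of the Higgs bundles $(\bar\partial,\Theta+\theta(q))$. The Hitchin parametrization sends $q$ to the holonomy of the flat connection given by the harmonic metric. In these coordinates the Fuchsian locus is the summand $H^0(X,K^2)$.

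\section{Thermodynamic formalism for Hardy potentials}\label{s3}

In this section we compute the equilibrium states of a class of complex potentials.

\begin{defn}
The \emph{Hardy algebra} $\cA$ consists of the $a\in\cC$ with the following property. For all $u,u_1\in L$, the function $\zeta\mapsto a(uk_\zeta u_1)$ extends holomorphically from the unit circle to the unit disk and vanishes at $0$.
\end{defn}

This is a closed subalgebra, invariant under right translation, and its elements have mean zero. It contains $\hat p$ for every holomorphic differential $p$ of positive degree.

\begin{lem}
For $a\in\cA$ and $k\ge1$, the integral $\int_\R(a\circ\Phi_t)^{[k]}dt$ converges absolutely in $\cC$ and depends continuously on $a$.
\end{lem}

\begin{proof}
Let $a_1\in\cA$ have pure weight $k$. The left-invariant complex vector field $e$ lowers weights by one and acts as a Cauchy--Riemann operator. All right translates of $a_1$ have vanishing zeroth mode, so $e^ka_1=0$ as a distribution. This is an elliptic equation on $X$. Hence such functions form a finite-dimensional space of smooth functions.

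This space contains $(a\circ\Phi_t)^{[k]}$. The coefficients of this mode in an orthonormal basis are $O(e^{-\epsilon|t|}\|a\|)$, by exponential mixing for H\"older functions \cite{Ra}.
\end{proof}

We write $\Pi a=\sum_{k\ge1}\int_\R(a\circ\Phi_t)^{[k]}dt$ and regard it as a formal Fourier series. Call $\psi\in\cC$ \emph{admissible} if it has only finitely many nonzero negative modes. For admissible $\psi$, the integral $\int\psi\,e^{\Pi a}dm$ is a finite sum when taken mode by mode.

\begin{prop}\label{hardy}
For small $a\in\cA$ and admissible $\psi$,
\[
\bP(a)=1,\qquad d\bP_a(\psi)=\int_{UX}\psi\,e^{\Pi a}\,dm .
\]
\end{prop}

\begin{proof}
We use the following theorem on Anosov flows \cite{BL,FS,FT}. There is a Banach space of distributions containing $C^\infty(UX)$ on which smooth functions are bounded multipliers. On it $\psi\mapsto\psi\circ\Phi_t$, $t\ge0$, is a strongly continuous semigroup. In some half-plane $\operatorname{Re}s>-\epsilon_0$, the spectrum of $\cX$ consists of isolated eigenvalues of finite multiplicity. As the flow is mixing, the only one with $\operatorname{Re}s\ge0$ is $0$, and it is algebraically simple.

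\emph{Step 1.} Let $W$ range over the complex span of finitely many real smooth functions. Put
\[
Y_\tau(W)=\int_{UX}\exp\Big(\int_0^\tau W\circ\Phi_t\,dt\Big)dm,\qquad \widetilde Y(s,W)=\int_0^\infty e^{-s\tau}Y_\tau(W)\,d\tau .
\]
The last integral converges for $\operatorname{Re}s>\sup|W|$. For large $s$ it equals $\int(s-\cX-W)^{-1}1\,dm$.

Fix a small $\epsilon>0$. The resolvent of $\cX$ is bounded on $\{|s|=\epsilon\}\cup[\epsilon,\infty)$. By perturbation of a simple eigenvalue, for small $W$ the function $\widetilde Y$ continues to $|s|<\epsilon$ as
\begin{equation}\label{pole}
\widetilde Y(s,W)=\frac{U(s,W)}{s-\lambda(W)},
\end{equation}
with $U$ and $\lambda$ holomorphic.

We claim that $\lambda=\bP-1$; see \cite{Hu} for a general statement. Bowen balls of length $\tau$ have measure comparable to $e^{-\tau}$ \cite{BR}. Hence $\tau^{-1}\log Y_\tau(W)\to\bP(W)-1$ for real $W$. Since $Y_\tau(W)>0$, Landau's theorem makes this limit a singular point of $\widetilde Y$. Its modulus is at most $\sup|W|$, so it equals $\lambda(W)$. The claim for complex $W$ follows by analytic continuation.

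\emph{Step 2.} Let $a\in\cA$ and $\psi$ be smooth, with $a$ small enough for Step 1. Then $\exp(\int_0^\tau a\circ\Phi_t\,dt)\in1+\cA$, so $Y_\tau(a)=1$ and $\widetilde Y(s,a)=1/s$. Thus $\lambda(a)=0$ and $U(s,a)=1$. Differentiating \eqref{pole} in the direction $\psi$ gives
\[
\frac{d\bP_a(\psi)}{s^2}+O\Big(\frac1s\Big)=\int_0^\infty\!\!\int_0^\infty e^{-s(t+t')}J(t,t')\,dt\,dt',
\]
where
\[
J(t,t')=\int_{UX}\psi\exp\Big(\int_{-t}^{t'}a\circ\Phi_\tau\,d\tau\Big)dm .
\]
Only finitely many modes contribute to $J$. By the lemma, $J$ is bounded and tends to $\int\psi e^{\Pi a}dm$ as $t,t'\to\infty$. The identity therefore continues to all small $s>0$. Multiply by $s^2$ and let $s\to0$.

\emph{Step 3.} Let $a\in\cA$ be smooth and lie in a fixed ball of $\cC$ on which $\bP$ is holomorphic. Apply Step 2 to $za$ for small $z\in\C$, and continue analytically in $z$. For general $a$ and $\psi$, convolve with a smooth approximate identity on $L$ that is invariant under conjugation by rotations. This preserves $\cA$ and commutes with taking modes, so both identities pass to the limit.
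\end{proof}

Differentiating in directions $a_1,\dots,a_k\in\cA$, we get
\begin{equation}\label{higher}
d^{k+1}\bP_a(a_1,\dots,a_k,\psi)=\int_{UX}\psi\;\Pi a_1\cdots\Pi a_k\;e^{\Pi a}\,dm .
\end{equation}
For $k\ge1$ this vanishes whenever $\psi\in\C+\cA$.

\section{Proof of the residue formula: initial steps}\label{s4}

\subsection{The complexified Hitchin equation}

\begin{lem}\label{flat}
The flat connections of the Hitchin parametrization extend to a holomorphic family $D(q,\bar w)$ of flat connections near $0\in Q\times\overline Q$. We have
\[
D_q:=D(q,0)=d+\theta(q),\qquad D(0,\bar w)=d+\theta(w)^* .
\]
The form $\beta=\partial_{\bar w}D$ at $(q,0)$ is $D_q$-closed, and
\begin{equation}\label{pair}
\langle\theta(p)\wedge\beta\rangle=\langle\theta(p)\wedge\theta(w)^*\rangle\qquad\text{for all }p\in Q.
\end{equation}
\end{lem}

\begin{proof}
For a section $s$ of the adjoint bundle, of class $C^{3,1/2}$, consider
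\[
D=e^{-s}\circ\partial\circ e^{s}+\bar\partial+\Theta+\theta(q)+\Ad(e^{-s})\big(\Theta^*+\theta(w)^*\big).
\]
Since $q$ and $w$ are holomorphic differentials, the curvature of $D$ is that of $e^{-s}\circ\partial\circ e^s+\bar\partial$ plus
\[
\big[\Theta+\theta(q),\Ad(e^{-s})(\Theta^*+\theta(w)^*)\big].
\]
It is holomorphic in $(s,q,\bar w)$. At the origin its derivative in $s$ is $\bar\partial\partial s+[\Theta,[\Theta^*,s]]$, an elliptic operator of index zero. Integration by parts shows that an element of the kernel has $\partial s=0$ and $[\Theta^*,s]=0$. Then $s^*$ is a holomorphic section of $\ker\ad\Theta\cong\bigoplus K^{1-d_i}$, so $s=0$.

The implicit function theorem now gives a unique small $s(q,\bar w)$ that makes $D$ flat. When $w=q$, we can conjugate the equation by $e^{s/2}$ and run the same argument among self-adjoint sections. So in that case $s$ is self-adjoint and $e^s$ is the harmonic metric.

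Since $[e_i,e]=0$, we have $s(q,0)=0$ and $s(0,\bar w)=0$. Flatness gives $D_q\beta=0$. Finally $\beta^{0,1}=\theta(w)^*+[\Theta^*,\partial_{\bar w}s]$, and $\langle e_i,[e,\cdot\,]\rangle=0$ gives \eqref{pair}.
\end{proof}

\subsection{Reparametrization functions and their variation}

In the moving frame, covariant differentiation by $D(q,\bar w)$ along the flow is $\cX+B$. Here $B\in\cC\otimes\fg$ depends holomorphically on $(q,\bar w)$, and $B=A+\frac12\hat q$ at $(q,0)$.

\begin{lem}\label{ric}
There are holomorphic families $\ell\in\cC$ and $\widehat H\in\cC\otimes\fg$, equal to $1$ and $H_0$ at the origin, with the following properties.
\begin{enumerate}
\item At $(q,\bar q)$, the function $\ell$ is a reparametrization function.
\item For any variation $\delta$, the function $\delta\ell+\langle\widehat H,\delta B\rangle$ has zero periods.
\item At $(q,0)$ we have $\ell\in1+\cA$ and $\widehat H\in H_0+\cA\otimes\fg$.
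\end{enumerate}
\end{lem}

Property (2) is the gauge-theoretic formula of \cite{LW}.

\begin{proof}
The form $\varphi$ is a real linear combination of highest weights of irreducible representations of $G_\C$. We treat one such weight $\omega$, with $\nu=\omega(-A)$ in place of $1$, and then take the linear combination.

Let $v_0$ be a highest weight vector for $\fa$. Let $\check v_0$ be the covector with $\check v_0v_0=1$ that kills the other weight spaces. Then $(A+\nu)v_0=0$, and $A+\nu$ has positive integer eigenvalues on $\ker\check v_0$. We solve
\begin{equation}\label{riccati}
\cX v+Bv+\ell v=0,\quad \check v_0v=1;\qquad\quad \cX\check v-\check vB-\check\ell\check v=0,\quad\check vv_0=1 .
\end{equation}
With $B_1=B-A$, the first system says that $\ell=\nu-\check v_0B_1v$ and
\[
(\cX+A+\nu)(v-v_0)=-B_1v+(\check v_0B_1v)\,v .
\]
For $j\ge1$, the operator $(\cX+j)^{-1}\psi=\int_0^\infty e^{-jt}\psi\circ\Phi_{-t}\,dt$ is bounded on $\cC$ and preserves $\cA$. The contraction principle gives a solution near $v_0$ that is holomorphic in $B_1$. If $B_1$ has entries in $\cA$, so do $v-v_0$ and $\ell-\nu$. The second system is solved in the same way, with time reversed. Define
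\[
\langle\widehat H,Z\rangle=\frac{\check vZv}{\check vv}.
\]
Then (3) holds.

The covector $\eta=\check v/(\check vv)$ satisfies $\cX\eta=\eta B+\ell\eta$. Applying it to the variation of the first equation in \eqref{riccati} gives $\delta\ell+\langle\widehat H,\delta B\rangle=-\cX(\eta\,\delta v)$. This proves (2).

The section $\exp(\int_0^t\ell\circ\Phi_\tau\,d\tau)\,v\circ\Phi_t$ is parallel. So each period of $\ell$ is a logarithm of an eigenvalue of the holonomy. At the origin it is the real logarithm of the top eigenvalue. Hitchin representations are purely loxodromic \cite{La,FG}, so by continuity this persists at $(q,\bar q)$. This proves (1). By Remark \ref{flip}, the orientation convention for holonomy does not matter.
\end{proof}

\section{Computation of reparametrization functions for opers}\label{s5}

Let $T(x,y)\in G_\C$ be the parallel transport of $D_q$ from $y$ to $x$ in $\D$. Put $z=\frac{x+y}2$, $\zeta=\frac{x-y}2$ and $u=\exp(zf)k_\zeta$. By \eqref{cov}, $u^{-1}T(x,y)u$ is the transport along $[-1,1]$ of
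\begin{equation}\label{scaled}
d+\sum_i\zeta^{d_i}q_i(z+\zeta t)E_i(t)\,dt .
\end{equation}
It is holomorphic in $(z,\zeta)$ and equals $1$ at $\zeta=0$. So for nearby $x\ne y$ there is a Gauss decomposition
\[
T(x,y)=n_x\,e^{\kappa}\,n_y,\qquad n_x\in\exp\mathfrak n_x,\quad\kappa\in\mathfrak h_{xy},\quad n_y\in\exp\mathfrak n_y,
\]
with $\Ad(u^{-1})\kappa$ small.

\begin{defn}
We set $\Lambda(x,y)=\langle H_0(x,y),\kappa\rangle$ and $H(x,y)=\Ad(n_x)H_0(x,y)$.
\end{defn}

By \eqref{scaled}, $\Lambda$ is holomorphic near the diagonal and vanishes on it, while $H$ has a pole of finite order there. The Laurent coefficients in $x-y$ of $\Lambda$ and of $\Ad(\exp(-xf))H$ are differential polynomials in $q$ with constant coefficients. The construction commutes with M\"obius maps. In particular $\Lambda$ is $\Gamma$-invariant and $H$ is $\Gamma$-equivariant.

Both functions are linear in $\varphi$. For a highest weight $\omega$, the Gauss decomposition gives
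\begin{equation}\label{rank1}
e^{\Lambda}=\check v_0u^{-1}T(x,y)uv_0,\qquad \langle H,Z\rangle=e^{-\Lambda}\,\check v_0u^{-1}Z\,T(x,y)uv_0 .
\end{equation}
Variation of constants then gives, for every $\varphi$,
\begin{equation}\label{var}
\Lambda_p(x,y)=-\int_y^x\big\langle\Ad(T(t,x))H(x,y),\theta(p)(t)\big\rangle .
\end{equation}

Let $\Psi$ be $\Gamma$-invariant and holomorphic near the diagonal. Denote by $\Psi^\sharp$ the formal Fourier series on $UX$ whose $k$th mode at $u\in L$ is the coefficient of $\zeta^k$ in $\Psi(u(\zeta),u(-\zeta))$. The map $\Psi\mapsto\Psi^\sharp$ is multiplicative. Any frame can be moved to $u=1$ by an automorphism of the disk, so pointwise identities need only be checked on the fiber $\{k_\zeta\}$.

\begin{prop}\label{ident}
At $(q,0)$ we have $\Pi(\ell-1)=\Lambda^\sharp$. Moreover, the Fourier series of $\widehat H(k_\zeta)$ is the Taylor series at $\zeta=0$ of $\Ad(k_\zeta^{-1}T(0,\zeta))H(\zeta,-\zeta)$.
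\end{prop}

\begin{proof}
It is again enough to treat one weight $\omega$, with $\nu$ in place of $1$. For $a\in\C+\cA$, let $a^\zeta(t)$ be the holomorphic extension of $a(k_\zeta e^{tA})$ to $|\zeta|<1$. This operation is multiplicative, is bounded by the supremum norm, and takes $\cX$ to $d/dt$. So the equations \eqref{riccati} persist for $|\zeta|<1$.

Fix a small $\zeta\ne0$. The first equation and \eqref{cov} show that
\[
W(t)=c(t)\,k_\zeta\, e^{t(A+\nu)}v^\zeta(t),\qquad c(t)=\exp\int_0^t(\ell^\zeta-\nu)\,d\tau,
\]
is $D_q$-parallel along the path $\zeta\tanh(t/2)$. This path runs from $-\zeta$ to $\zeta$ in a compact part of $\D$, so $W$ has nonzero limits at $t=\pm\infty$. Hence $c(t)=\check v_0k_\zeta^{-1}W(t)$ has limits too.

Since $v^\zeta$ is bounded, $e^{t(A+\nu)}v^\zeta(t)\to v_0$ as $t\to-\infty$. Thus $W(-\infty)=c(-\infty)k_\zeta v_0$ and $c(-\infty)\neq0$. By \eqref{rank1},
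\[
\lim_{t,t'\to\infty}\exp\int_{-t}^{t'}(\ell^\zeta-\nu)\,d\tau=\frac{c(+\infty)}{c(-\infty)}=\check v_0k_\zeta^{-1}T(\zeta,-\zeta)k_\zeta v_0=e^{\Lambda(\zeta,-\zeta)} .
\]
The convergence is uniform on a small circle, so the Taylor coefficients in $\zeta$ converge. Both exponents vanish at $\zeta=0$, and the first assertion follows.

We have also shown that $v^\zeta(0)$ is proportional to $k_\zeta^{-1}T(0,-\zeta)k_\zeta v_0$. The same argument at $+\infty$ shows that $\check v^\zeta(0)$ is proportional to $\check v_0k_\zeta^{-1}T(\zeta,0)k_\zeta$. Substitute these in the definition of $\widehat H$ and compare with \eqref{rank1}.
\end{proof}

\section{Evaluation on the Poincar\'e disk}\label{s6}

We first recall the linearized form of the reduction of Drinfeld and Sokolov \cite{DS}.

\begin{lem}\label{ds}
Every equivariant holomorphic $\fg$-valued one-form $R$ on $\D$ can be written uniquely as $D_q\eta+\theta(p)$. Here $p\in Q$, and $\eta$ is holomorphic and equivariant with $\eta(z)\in[E_1(z),\fg]$.
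\end{lem}

\begin{proof}
In the frame $\exp(zf)$ we have $D_q=d+\ad(f+\sum q_ie_i)\,dz$. The operator $\ad f$ maps $[e,\fg]$ isomorphically onto a complement of $\ker\ad e$. So the part of $R$ of lowest $\ad h_0$-weight is uniquely the sum of a term $[f,\eta_1]dz$ and a term in $\ker\ad e$. Subtracting $D_q\eta_1$ and the second term leaves only higher weights. Induction gives existence and uniqueness locally. Equivariance follows from uniqueness and \eqref{cov}.
\end{proof}

Write $p=\DS_q(R)$. The operator in Theorem \ref{residue} is $\bR_q\Psi=\DS_q(\Res(\Psi))$, with $\Res$ as in \eqref{res}.

At $(q,0)$ put $\psi_w=-\langle\widehat H,\partial_{\bar w}B\rangle$, and write $\beta=\beta_z\,dz+\beta_{\bar z}\,d\bar z$. By Proposition \ref{ident}, $\psi_w$ is admissible. Its Fourier series on the fiber $\{k_\zeta\}$ is the Laurent series of
\begin{equation}\label{psi}
-\tfrac12\big\langle\Ad(T(0,\zeta))H(\zeta,-\zeta),\ \zeta\beta_z(0)+\zeta^{-1}\beta_{\bar z}(0)\big\rangle .
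\end{equation}

\begin{prop}\label{stokes}
For $\Psi$ invariant and holomorphic near the diagonal,
\[
\int_{UX}\psi_w\,\Psi^\sharp\,dm=(\bR_q\Psi,w).
\]
\end{prop}

\begin{proof}
On triples $(x,y,z)$ of nearby points with $x\ne y$, consider the $\Gamma$-invariant three-form
\[
\Omega=\Psi(x,y)\,\frac{dx\wedge dy}{(x-y)^2}\wedge\big\langle\Ad(T(z,x))H(x,y),\beta(z)\big\rangle .
\]
It is holomorphic in $x$ and $y$. The first entry of the bracket is parallel in $z$, and $D_q\beta=0$. Hence $\Omega$ is closed. For small $\epsilon>0$, the maps
\[
\iota_0(u)=(u(\epsilon),u(-\epsilon),u(0)),\qquad \iota_1(u)=(u(0),u(-\epsilon),u(0))
\]
are equivariantly homotopic through such triples. So $\int_{UX}\iota_0^*\Omega=\int_{UX}\iota_1^*\Omega$.

Orient $UX$ by the base followed by the fiber, and let $|X|$ be the hyperbolic area. Then $\alpha\wedge\bar\alpha=-\frac i2\,d\mathrm{area}$ and $\alpha\wedge\bar\alpha\wedge\chi=-\frac\pi2|X|\,dm$. At $u=1$ the differential of $u(\pm\epsilon)$ is $\alpha-\epsilon^2\bar\alpha\mp2\epsilon\chi$. Therefore
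\[
\iota_0^*\frac{dx\wedge dy}{(x-y)^2}=(\epsilon^{-1}\alpha-\epsilon\bar\alpha)\wedge\chi .
\]
Comparing with \eqref{psi}, we find
\[
\iota_0^*\Omega=2\sum_k\epsilon^k(\psi_w\Psi^\sharp)^{[k]}\;\alpha\wedge\bar\alpha\wedge\chi,\qquad\text{so}\qquad \int_{UX}\iota_0^*\Omega=-\pi|X|\int_{UX}\psi_w\Psi^\sharp\,dm .
\]

Under $\iota_1$ we have $z=x$, and $y$ turns once around $x$ along each fiber. Hence
\[
\int_{UX}\iota_1^*\Omega=-2\pi i\int_X\langle\Res(\Psi)\wedge\beta\rangle .
\]
Since $\beta$ is closed, Lemma \ref{ds} lets us replace $\Res(\Psi)$ by $\theta(\bR_q\Psi)$. By \eqref{pair} the right side becomes $-\pi|X|\,(\bR_q\Psi,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{residue}]
At $(q,0)$ we have $\ell\in1+\cA$. Proposition \ref{hardy} gives $\bP(-\ell)=0$. So $h=1$, $F=-\ell$ and $-d\bP_F(F)=1$ at all these points. The derivatives $\partial_pF$ and $\partial_p\partial_rF$ lie in $\cA$, and \eqref{higher} gives $g(p,r)=0$.

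It follows that derivatives of the denominator of \eqref{metric} do not contribute to \eqref{chr}. Thus
\begin{align*}
g(p,\bar w)&=d^2\bP_F(\partial_pF,\partial_{\bar w}F),\\
C(p,r;\bar w)&=d^2\bP_F(\partial_p\partial_rF,\partial_{\bar w}F)+\tfrac12d^3\bP_F(\partial_pF,\partial_rF,\partial_{\bar w}F).
\end{align*}
By Lemma \ref{ric}, $\partial_{\bar w}F$ has the same periods as $-\psi_w-(\partial_{\bar w}h)\ell$. The multiple of $\ell$ contributes nothing, by \eqref{higher}. Proposition \ref{ident} gives
\[
\Pi(F+1)=-\Lambda^\sharp,\qquad \Pi\,\partial_pF=-\Lambda_p^\sharp,\qquad \Pi\,\partial_p\partial_rF=-\Lambda_{pr}^\sharp .
\]
Now \eqref{higher} and Proposition \ref{stokes} give \eqref{f1} and \eqref{f2}.

In both formulas, the $i$th component of $\bR_q(\cdots)$ is a differential polynomial in $q,p,r$ with constant coefficients. Give a differential of degree $d$ the weight $d$, and give $d/dz$ the weight $1$. The construction is local and commutes with dilations, so this polynomial is homogeneous of weight $d_i$. In particular, a monomial with $k$ factors has $2k\le d_i$.

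The terms of $g$ of bidegree $(k,1)$ are the Taylor coefficients in $q$ of $g(p,\bar w)$ and of $\partial_{\bar w}g(p,r)$. By \eqref{chr} they are determined by \eqref{f1} and \eqref{f2}, and the last assertion follows.
\end{proof}

\section{Proof of the main theorem}\label{s7}

\subsection{The case of at most one active degree of each parity}

\begin{prop}\label{vanish}
Condition (c) of Theorem \ref{main} implies condition (b).
\end{prop}

\begin{proof}
Let $\fg^{(s)}$ be the sum of the $V_i$ with $d_i-1\le s$. The Clebsch--Gordan rule gives $[\fg^{(s)},\fg^{(s')}]\subset\fg^{(s+s')}$. The logarithm of the transport \eqref{scaled} is a Lie series in the $E_i(t)$. From it, $\log n_x$ and $\kappa$ are obtained by the Campbell--Hausdorff formula and by projections that preserve each $V_i$. So a monomial of $\log n_x$ or $\kappa$ with $k$ factors, whose degrees add up to $\delta$, has its coefficient in $\fg^{(\delta-k)}$. Likewise, in Lemma \ref{ds} each factor $q_i$ raises the filtration by at most $d_i-1$.

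Let $\Lambda^{(b)}$ and $H^{(b)}$ be the contributions of the component of $H_0$ in $\bigoplus_{d_i=b}V_i$. We draw two conclusions.
\begin{enumerate}
\item[(i)] In a monomial of $\Lambda^{(b)}$ with $k$ factors, the degrees add up to at least $b-1+k$.
\item[(ii)] Consider a monomial in the $i$th component of $\bR_q\Psi$ that comes from $H^{(b)}$, where $\Psi$ is the argument in \eqref{f1} or \eqref{f2}. Suppose it has $k'$ factors from $\Psi$, with degree sum $\delta'$, and $k''$ factors from $H^{(b)}$ and $\DS_q$, with degree sum $\delta''$. Homogeneity and the filtration give $\delta'+\delta''\le d_i\le b+\delta''-k''$. Hence $\delta'+k''\le b$.
\end{enumerate}

Under (c), the active degrees are $2$ and at most one odd number $b$. Multiply the degree $b$ component of $H_0$ by a real parameter $t$, so that
\[
\Lambda=\Lambda^{(2)}+t\Lambda^{(b)},\qquad H=H^{(2)}+tH^{(b)} .
\]
The expressions \eqref{f1} and \eqref{f2} are polynomials in $t$, and they are even by Remark \ref{flip}. We may therefore discard all terms that are odd in $t$.

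If a remaining term comes from $H^{(2)}$, then $2k'+k''\le2$ by (ii). If it comes from $H^{(b)}$, it also contains a monomial of $\Lambda^{(b)}$ or of a derivative of $\Lambda^{(b)}$. Then (i) gives $\delta'\ge b-1+k'$, and (ii) gives $k'+k''\le1$. Since $p$ is always a factor, both cases force $k'=1$ and $k''=0$.

So $g(p,\bar w)$ is independent of $q$, and $C(p,r;\bar w)=0$. Together with $g(p,r)=0$, this removes all terms of bidegree $(k,l)$ with $l\le1$ and $k+l\ge3$. The terms with $k\le1$ are their complex conjugates.
\end{proof}

\subsection{First derivatives along the Fuchsian locus}

For a $c$-differential $p$, with $c\ge1$, put
\[
I_c[p](x,y)=\int_y^xp(t)\Big(\frac{(x-t)(t-y)}{x-y}\Big)^{c-1}dt,\qquad N_c=\frac{(c-1)!^2}{(2c-1)!}.
\]
The operator $I_c$ commutes with M\"obius maps, and its leading term is $N_c\,p(x)(x-y)^c$. So a function $\Psi$ vanishing on the diagonal has a unique formal expansion $\sum_cI_c[\Psi_c]$. The $c$-differential $\Psi_c$ depends covariantly on $\Psi$.

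\begin{lem}\label{zero}
The $i$th component of $\bR_0\Psi$ is a constant multiple of $\Psi_{d_i}$, and
\[
(\bR_0\Psi,w)=\sum_i\varphi_iN_{d_i}\int_{UX}\widehat{\Psi_{d_i}}\;\overline{\hat w_i}\,dm .
\]
\end{lem}

\begin{proof}
By homogeneity, the $i$th component of $\bR_0I_c[p]$ is a constant times $p^{(d_i-c)}$, and it is zero if $c>d_i$. It must be M\"obius covariant. A derivative of positive order kills $p=1$ but not its transform $(1+z)^{-2c}$. So only $c=d_i$ contributes.

At $q=0$, Lemma \ref{flat} gives $\psi_w=-\frac12\langle H_0,\hat w^*\rangle=\sum_i2^{-d_i}\varphi_i\overline{\hat w_i}$. The mode of weight $c$ of $I_c[p]^\sharp$ is $2^cN_c\hat p$. Now apply Proposition \ref{stokes}.
\end{proof}

At $q=0$, formulas \eqref{var} and \eqref{phi} give $\Lambda_p=\sum_i\varphi_iI_{d_i}[p_i]$. So at $\sigma$ we have
\begin{equation}\label{g0}
g(p,\bar w)=\sum_{d_i=d_{i'}}\varphi_i\varphi_{i'}N_{d_i}\int_{UX}\hat p_i\,\overline{\hat w_{i'}}\,dm .
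\end{equation}
This recovers the proportionality to the Petersson product found in \cite{LW}, and the criterion for definiteness stated in the introduction.

Let $p$ be a quadratic differential and $r$ a $b$-differential, and let $c=b+2+j$ with $j\ge0$. Their Rankin--Cohen bracket and its normalization are
\[
[p,r]_j=\sum_{k+l=j}(-1)^k\binom{j+3}{l}\binom{j+2b-1}{k}p^{(k)}r^{(l)},\qquad \{p,r\}_c=\binom{2c-2}{j}^{-1}[p,r]_j .
\]
Up to a scalar, this is the only M\"obius covariant bidifferential operator from such pairs to $c$-differentials \cite{Za}. The normalization gives $\{e^{-\tau z},e^{\tau z}\}_c=\tau^j$.

\begin{prop}\label{explicit}
Let $p\in H^0(X,K^2)$. Let $r$ and $w$ lie in the summands of $Q$ with indices $i$ and $i'$, of degrees $b$ and $c$. Then $\partial_pg(r,\bar w)=0$ at $\sigma$. If $c-b$ is positive and even, then at $\sigma$
\[
C(p,r;\bar w)=-\varphi_i\,\varphi_{i'}\,\mu_{b,c}\int_{UX}\widehat{\{p,r\}_c}\;\overline{\hat w_{i'}}\,dm,
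\]
where
\[
\mu_{b,c}=\frac{2\,(b-1)!\,(c-1)!\,\big(b(b-1)+c(c-1)\big)}{(c-b+1)!\,(b+c)!}.
\]
Otherwise $C(p,r;\bar w)=0$ at $\sigma$.
\end{prop}

\begin{proof}
Let $q\in H^0(X,K^2)$, so that $T$ takes values in $\PSL(2,\C)$. Near a point $z_0$, define the developing coordinate $\tilde z=T(z_0,z)(z)$. The vector field defined by $E_1(z)$ vanishes at $z$. So $d\tilde z/dz$ is the derivative at $z$ of the M\"obius map $T(z_0,z)$.

The gauge transformation $T(z_0,z)$ takes $D_q$ to $d$. It takes $H(x,y)=H_0(x,T(x,y)(y))$ to $H_0(\tilde x,\tilde y)$. By \eqref{cov}, it takes $\theta(r)$ and $\DS_q$ to $\theta(r)$ and $\DS_0$ computed in the coordinate $\tilde z$. Formula \eqref{rank1} for the standard representation of $\mathrm{SL}(2,\C)$ gives
\[
\Delta(x,y):=(x-y)e^{\Lambda/2}=\frac{\tilde x-\tilde y}{\sqrt{\tilde x'\,\tilde y'}},\qquad\text{so}\qquad \frac{e^{-\Lambda}dx\,dy}{(x-y)^2}=\frac{d\tilde x\,d\tilde y}{(\tilde x-\tilde y)^2}.
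\]
By \eqref{var}, $\Lambda_r$ is $\varphi_iI_b[r]$ computed in the coordinate $\tilde z$:
\[
\Lambda_r=\varphi_i\int_y^xr(t)\Big(\frac{\Delta(x,t)\Delta(t,y)}{\Delta(x,y)}\Big)^{b-1}dt .
\]
Thus $\bR_q(\Lambda_re^{-\Lambda})$ equals $\bR_0(\varphi_iI_b[r])$ computed in that coordinate. By Lemma \ref{zero} it does not depend on $q$. This proves $\partial_pg(r,\bar w)=0$.

At $q=0$ we have $\partial_p\log\Delta=\frac12\Lambda_p=I_2[p]$. Hence $\Psi=\Lambda_{pr}-\frac12\Lambda_p\Lambda_r$ equals
\[
\varphi_i\int_y^xr(t)\Big(\frac{(x-t)(t-y)}{x-y}\Big)^{b-1}\Big((b-1)\big(I_2[p](x,t)+I_2[p](t,y)\big)-b\,I_2[p](x,y)\Big)dt .
\]
It vanishes to order $b+2$ on the diagonal. By covariance, $\Psi_c=\gamma_c\{p,r\}_c$ for $c=b+2+j$, with constants $\gamma_c$.

To find these constants, substitute $p=e^{-\tau z}$ and $r=e^{\tau z}$ and evaluate at $(x,y)=(1,0)$. We obtain
\[
\sum_{j\ge0}N_c\gamma_c\tau^j=-\varphi_i\int_0^1\!\!\int_0^1M(s,t)\,e^{\tau(t-s)}\,ds\,dt,
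\]
where $M(1-s,1-t)=M(s,t)$ and
\[
M(s,t)=\big(t(1-t)\big)^{b-1}\Big((b-1)\frac{s^2(1-t)}{t}+s(1-s)\Big)\qquad\text{for }s\le t .
\]
The symmetry of $M$ gives $\gamma_c=0$ for odd $j$. For even $j$, the coefficient of $\tau^j$ in the double integral is
\[
2\int_0^1\big(t(1-t)\big)^{b-1}\Big(\frac{2(b-1)(1-t)t^{j+2}}{(j+3)!}+\frac{t^{j+2}}{(j+2)!}-\frac{2t^{j+3}}{(j+3)!}\Big)dt .
\]
The three Beta integrals add up to
\[
\frac{2(b-1)!\,(c-1)!}{(c-b+1)!\,(b+c)!}\Big(2b(b-1)+(c-b+1)(b+c)-2c\Big)=\mu_{b,c}.
\]
Formula \eqref{f2} and Lemma \ref{zero} complete the proof.
\end{proof}

\subsection{The remaining cases}

To finish, we need to know that the brackets do not vanish identically.

\begin{lem}\label{nonzero}
\begin{enumerate}
\item For $c\in\{4,6,8\}$ and every $X$, there is $p\in H^0(X,K^2)$ with $\{p,p\}_c\neq0$.
\item Let $c>b\ge2$ have the same parity. If $X$ has a sufficiently short closed geodesic, then $\{p,r\}_c\ne0$ for some $p\in H^0(X,K^2)$ and $r\in H^0(X,K^b)$.
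\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\dim H^0(X,K^2)\ge3$, there is $p=z^k+\cdots$ with $k\ge2$. For $j=0,2,4$, the coefficient of $z^{2k-j}$ in $[p,p]_j$ is respectively
\[
1,\qquad -5k(k+4),\qquad 21k(k-1)(k+4)(k+5).
\]
None of these is zero.

(2) Work in the upper half-plane, and lift the short geodesic to the imaginary axis. For $k\geq2$, form the relative Poincar\'e series of $(dz/z)^k$. It has one term for each lift of the geodesic. At distance $\rho$ from that lift, the term has hyperbolic norm $(\cosh\rho)^{-k}$.

By the collar lemma, the least distance between distinct lifts tends to infinity as the length tends to zero. Comparing areas, there are then $O(e^\rho)$ lifts within distance $\rho$ of a point. So near the point $i$ the series tends uniformly to $z^{-k}$, and the same holds for its derivatives.

It remains to show that $[z^{-2},z^{-b}]_j\ne0$ for even $j$. This bracket is $z^{-c}$ times a positive multiple of the coefficient of $\tau^j$ in
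\[
{}_1F_1(2;4;\tau)\,{}_1F_1(b;2b;-\tau)={}_0F_1\big(;\tfrac52;\tfrac{\tau^2}{16}\big)\,{}_0F_1\big(;b+\tfrac12;\tfrac{\tau^2}{16}\big).
\]
Here we used Kummer's formula ${}_1F_1(a;2a;\tau)=e^{\tau/2}\,{}_0F_1(;a+\frac12;\tau^2/16)$. Every even coefficient of the right side is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (b) implies (a) by definition, and (c) implies (b) by Proposition \ref{vanish}.

Suppose that (c) fails. Then there are indices $i,i'$ with $\varphi_i\varphi_{i'}\neq0$ whose degrees $b<c$ have the same parity. Choose $X,p,r$ as in Lemma \ref{nonzero}(2), and take $w=\{p,r\}_c$. Proposition \ref{explicit} gives $C(p,r;\bar w)\ne0$, so (a) fails.

Now let $g$ be positive definite, so that all degrees are active. The types $A_1$ and $A_2$ satisfy (c). Every other simple type has a degree $c\in\{4,6,8\}$: take $c=4$ for the classical types, $c=6$ for $G_2,F_4,E_6,E_7$, and $c=8$ for $E_8$. At any $\sigma$, Lemma \ref{nonzero}(1) and Proposition \ref{explicit} give $p$ and $w$ with
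\[
\partial_{\bar w}g(p,p)=-2C(p,p;\bar w)\ne0 .
\]
So the $(2,0)$-part of the tensor $g$ on $Q$ vanishes at $0$, but its first derivative does not. This property is invariant under biholomorphisms of $(Q,0)$, and it excludes geodesic coordinates.

Finally, let $p,r\in H^0(X,K^2)$, and let $w$ lie in a higher summand. By \eqref{g0}, $w$ is normal to the Fuchsian locus. A first derivative of $g$ with no barred entry is zero. By homogeneity, a first derivative with exactly one barred entry vanishes unless the degree of that entry is at least the sum of the other two degrees. Therefore the second fundamental form, evaluated on the corresponding real vectors, satisfies
\[
g(\mathrm{II}(p,r),w)=2\operatorname{Re}C(p,r;\bar w).
\]
It is nonzero by the above, and $\mathrm{II}(ip,ip)=-\mathrm{II}(p,p)$. Multiplication by $i$ is an isometry at $\sigma$, so $\mathrm{II}$ has trace zero.
\end{proof}

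\begin{rem}
The normal form (b) is sharp. If the terms of bidegree $(2,2)$ also vanished, then $g-g(\sigma)$ would be $O(|\xi|^3)$. The Weil--Petersson curvature would then vanish at $\sigma$, which is impossible.

For \emph{degenerate} pressure forms that violate (c), our proof gives failure at surfaces with a short geodesic. In that case we do not claim failure at every Fuchsian point.
\end{rem}

\begin{eg}\label{four}
Take $G=\PSL(4,\R)$ with the spectral radius length, and let $e_i=e^i$ be matrix powers. From $\check v_0\exp(te)v_0=(1-t/2)^3$ we get $\varphi_3=4$. By \eqref{g0}, the metric has the factor $2/3$ on quadratic differentials and $4/35$ on quartic differentials.

By homogeneity, only the degrees $(2,2,4)$ contribute to first derivatives. Since $\mu_{2,4}=7/180$, the constant in Proposition \ref{explicit} is $-14/45$. Write $(p,r,w)$ for the quadratic, cubic and quartic components. Geodesic coordinates at $\sigma$ are then obtained by composing the Hitchin parametrization with
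\[
(p,r,w)\longmapsto\Big(p-\tfrac7{15}\operatorname{Pr}\big(\overline{\hat p}\,\hat w\big),\ r,\ w+\tfrac{49}{36}p^2\Big).
\]
Here $\operatorname{Pr}$ is the orthogonal projection of $L^2(UX)$ onto the lifts of holomorphic quadratic differentials.
\end{eg}

\end{document}
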